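# A maximum-principle proof of Pacini's gluing theorems for special Lagrangian conifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacini proved that special Lagrangian conifolds in $\mathbb C^m$, $m\ge3$, can be glued along matching conical ends, provided the singularities left over are stable. We give a short proof of this result in full, including its quantitative estimate. An explicit barrier inverts the Laplacian uniformly in the gluing parameters, and the remaining singularities are then treated locally. The proof uses no Fredholm theory, index formula or Sobolev embedding.

## 1. Introduction

### Known results

Butscher [B], Lee [L] and Joyce [J3] proved gluing theorems for compact special Lagrangians, with or without boundary. Arezzo and Pacard [AP] desingularized certain unions of planes in $\mathbb C^m$ as minimal submanifolds. The general gluing results for special Lagrangian conifolds in $\mathbb C^m$ are due to Pacini: [P2, Theorem 6.3] when no singularities remain, and [P2, Theorem 6.10] when stable ones do.

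Pacini's proof uses:

- Fredholm theory and the change-of-index formula on conifolds;
- the uniform Sobolev embedding and uniform invertibility theorems of the companion paper [P1];
- a dimension count and a second uniform invertibility argument for the moving singularities;
- Joyce's error estimates, quadratic estimates and regularity theory [J1, J3].

I know of no other proof of these theorems. In recent related work, Imagi [I] treats compact special Lagrangians in Hölder spaces, by patching operators from the two pieces. Dimler and Gaia [DG] use Fredholm theory on cones to construct examples with boundary and many singularities.

### What is new

The theorems are Pacini's. The new contribution is a proof that needs none of the four items above. It rests on two observations.

1. **The weight is almost a barrier.** The function $U=(1+|z|^2)^{1-m/2}$ is strictly superharmonic on every minimal $m$-fold. For $2-m<\beta<0$ it is negligible compared with $r^\beta$, both as $r\to0$ and as $r\to\infty$. So the weight plus a large multiple of $U$ is a global barrier, and two such barriers glue with one ordinary cutoff.

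2. **Stable singularities need no global analysis.** We first solve the linear equation allowing blow-up like $r^{-1/2}$ at the remaining singular points. The motion of each point is then read off from the solution on an end that, up to scale, is independent of the gluing parameters.

As by-products we obtain pointwise bounds on all derivatives and a wider range of neck sizes.

The analytic tools are the maximum principle, the Dirichlet problem on compact domains, the spectral theorem on a closed manifold, the contraction principle, and interior elliptic estimates [GT].

The approximate solution is that of Joyce and Pacini, and the role of stability is due to Joyce [J2]. Radial comparison functions on minimal submanifolds are classical (see [MP]), and barriers on necks occur in other gluing problems (see [M]). Section 4 uses the usual separation of variables, as in [CHS], together with Carleman's differential inequality for cross-sectional $L^2$ norms.

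## 2. The statement

### 2.1 Conventions

Let $m\ge3$, $\omega=\langle J\cdot,\cdot\rangle$, $\Delta=\operatorname{div}\nabla$ and $G=\mathrm{SU}(m)\ltimes\mathbb C^m$. All constants are independent of the gluing parameters.

The *angle* of a Lagrangian immersion $\iota:N\to\mathbb C^m$ is
$$\theta=\arg\det\nolimits_{\mathbb C}(\partial_1\iota,\dots,\partial_m\iota)\pmod\pi .$$
It is unchanged by dilations and by $G$. Our angles will be small, so we treat them as real numbers. The immersion is *special Lagrangian* (SL) if $\theta=0$, and it is then minimal [HL].

Under a variation with velocity $J\nabla h+W$, where $W$ is tangent,
$$\dot\theta=\Delta h+d\theta(W).\tag{1}$$
Indeed, $W$ only reparametrizes. An orthonormal tangent frame $X_j$ is a unitary basis of $\mathbb C^m$, so the normal part contributes $\sum_j\langle\partial_{X_j}J\nabla h,JX_j\rangle=\Delta h$.

A *Lagrangian neighbourhood* of $\iota$ is a map $\Phi$ from a neighbourhood of the zero section of $T^*N$ to $\mathbb C^m$ that extends $\iota$ and pulls $\omega$ back to $\sum dy_j\wedge d\eta_j$. Then $\Phi(dh)$ is a Lagrangian immersion, and the velocity of $\Phi(s\,dh)$ at $s=0$ has normal part $J\nabla h$.

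An *SL conifold* is an SL immersion of a manifold, possibly disconnected, that consists of a compact part and finitely many ends. Each end has an SL cone $\mathcal C$ with compact connected link $\Sigma$, a centre $p_0$, and one of two forms:

- conically singular (CS): $\iota(\sigma,r)=p_0+r\sigma+O(r^{\mu-1})$ on $\Sigma\times(0,r_0]$, with rate $\mu>2$;
- asymptotically conical (AC): $\iota(\sigma,r)=p_0+r\sigma+O(r^{\lambda-1})$ on $\Sigma\times[r_1,\infty)$, with rate $\lambda<2$.

The symbols $O$ and $o$ always include all derivatives in $\sigma$ and $\log r$. A *radius function* is a smooth positive function equal to $r$ on the ends. A *weight* is a smooth positive function equal on each end to a power $r^\beta$, where the exponent may depend on the end.

Let $\mathfrak H$ be the space of Hamiltonians of $G$. It is spanned by the constants, the real linear functions and the trace-free Hermitian forms. An SL cone is *stable* if every homogeneous harmonic function on it with degree in $[0,2]$ is the restriction of an element of $\mathfrak H$.

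### 2.2 The connect sum

Let $(L,\iota)$ and $(\hat L,\hat\iota)$ be SL conifolds with radius functions $\rho,\hat\rho$. Some CS ends $S_i$ of $L$ are paired with AC ends $\hat S_i$ of $\hat L$ having the same cone $\mathcal C_i$, and each component of $\hat L$ has a paired end. We assume:

- $S_i$ has centre $p_i$ and rate $\mu_i>2$, while $\hat S_i$ has centre $0$ and rate $\lambda_i<0$;
- the unpaired CS ends of $L$ and $\hat L$, which we call *residual*, have stable cones.

Fix weights $w,\hat w$ with the following exponents:

- a common exponent $\beta_i\in(2-m,0)$ on $S_i$ and $\hat S_i$;
- any exponent in $(2-m,0)$ on each unpaired AC end;
- on each residual end, an exponent $\beta>2$ such that the cone has no nonzero homogeneous harmonic function with degree in $(2,\beta]$.

The gluing parameters are small positive numbers $\mathbf t=(t_i)$, and $t=\max t_i$. The triple $(p_i,\beta_i,t_i)$ must depend only on the component of $\hat L$ containing $\hat S_i$.

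Let $\Phi_i$ be a dilation-equivariant Lagrangian neighbourhood of $\mathcal C_i$ (see the Appendix). After shrinking and reparametrizing, the paired ends are graphs of closed one-forms, by the inverse function theorem. Integrating these forms along rays, from $0$ and from $\infty$ respectively, gives
$$\iota=p_i+\Phi_i(dA_i),\quad \hat\iota=\Phi_i(d\hat A_i),\qquad A_i=O(r^{\mu_i}),\quad\hat A_i=O(r^{\lambda_i}).$$

Fix $\tau\in(0,1)$ and a smooth $\chi:(0,\infty)\to[0,1]$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_i=\chi(r/t_i^\tau)$. The manifold $L_{\mathbf t}$ is obtained by replacing each pair $S_i,\hat S_i$ by a neck $\Sigma_i\times[t_ir_1,r_0]$. Its Lagrangian immersion, radius function and weight are:

| region | $\iota_{\mathbf t}$ | $\rho_{\mathbf t}$ | $w_{\mathbf t}$ |
|---|---|---|---|
| rest of $L$ | $\iota$ | $\rho$ | $w$ |
| neck $i$ | $p_i+\Phi_i(dA_{\mathbf t,i})$ | $r$ | $r^{\beta_i}$ |
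| rest of the component of $\hat S_i$ | $p_i+t_i\hat\iota$ | $t_i\hat\rho$ | $t_i^{\beta_i}\hat w$ |

Here
$$A_{\mathbf t,i}=\chi_iA_i+(1-\chi_i)\,t_i^2\hat A_i(\sigma,r/t_i).$$

Outside the annuli $T_i=\{t_i^\tau\le r\le2t_i^\tau\}$, the immersion $\iota_{\mathbf t}$ is a piece of $L$ or of $p_i+t_i\hat L$, so its angle $\theta_{\mathbf t}$ vanishes. On $T_i$ we have $A_{\mathbf t,i}=O(\delta_ir^2)$, where
$$\delta_i=t_i^{\tau(\mu_i-2)}+t_i^{(1-\tau)(2-\lambda_i)} .$$
Since $\Phi_i$ is equivariant and $\mathcal C_i$ is SL, it follows that
$$\iota_{\mathbf t}=p_i+r\sigma+O(\delta_ir),\qquad\theta_{\mathbf t}=O(\delta_i)\qquad\text{on }T_i.\tag{2}$$

### 2.3 Charts and norms

Cover $L_{\mathbf t}$ by *unit charts* $B$. On the compact parts of $L$ and $\hat L$ these are finitely many fixed coordinate balls. On ends and necks they are translates, in $\log r$, of finitely many fixed coordinate balls of $\Sigma\times\mathbb R$. We arrange that the half-size balls still cover.

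On $B$, the functions $\rho_{\mathbf t},w_{\mathbf t}$ are comparable to their values $\rho_B,w_B$ at the centre $x_B$. By (2) and the asymptotics of the ends, the maps $\rho_B^{-1}(\iota_{\mathbf t}-\iota_{\mathbf t}(x_B))$ are bounded in every $C^k$ and induce uniformly positive metrics. Hence [GT, Theorems 6.2 and 9.20] give, uniformly in $B$ and $\mathbf t$,
$$\|h\|_{C^{2,1/2}(\frac12B)}\le C\big(\rho_B^2\|\Delta h\|_{C^{0,1/2}(B)}+\|h\|_{L^2(B)}\big),\tag{3}$$
where the norms are taken in the coordinates. Set
$$\|h\|_{k,w_{\mathbf t}}=\sup_Bw_B^{-1}\|h\|_{C^{k,1/2}(B)},\qquad \|\phi\|_{\mathcal Y}=\sup_B\rho_B^2w_B^{-1}\|\phi\|_{C^{0,1/2}(B)}.$$
Half-size balls give equivalent norms.

Fix Lagrangian neighbourhoods $\Phi_{\mathbf t}$ of $\iota_{\mathbf t}$ that are *uniform*. This means that the maps
$$(y,\eta)\mapsto\rho_B^{-1}\big(\Phi_{\mathbf t}(y,\rho_B^2\eta)-\iota_{\mathbf t}(x_B)\big)$$
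are defined for $y\in B$, $|\eta|\le c$, and are bounded in every $C^k$. The Appendix gives an explicit choice.

Pacini's choice is also uniform. On the compact parts it is a fixed map, up to scaling. On ends and necks it is a fixed equivariant neighbourhood of the cone, translated by a one-form of size $O(r)$.

### 2.4 Moving the residual singular points

Let $S$ be a residual end, viewed in the unscaled $L$ or $\hat L$, and take its centre as origin. Choose a submanifold of $G$ through the identity that is transverse to the stabilizer of the cone in $\mathrm{SU}(m)$. Identify it near the identity with a neighbourhood of $0$ in a vector space $V_S$.

Choose symplectomorphisms $\psi_e$ of $\mathbb C^m$, smooth in $e\in V_S$ near $0$, with $\psi_0=\mathrm{id}$. We require $\psi_e$ to equal the motion $e$ on a fixed ball about $0$, and the identity outside a larger closed ball that misses the image of $\partial S$. Cutting off Hamiltonians gives such a family. Define the compactly supported function $H_e$ by $\partial_s\psi_{se}|_{s=0}=J\nabla H_e$.

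Choose also a smooth function $v_S$ equal to $1$ on $S$ and to $0$ on all other ends and components. For $\zeta=(e,a)\in V_S\oplus\mathbb R$, put
$$k_\zeta=H_e|_S+a\,v_S,$$
where the first term is extended by zero. Put $(t_S,\kappa_S)=(1,1)$ if $S\subset L$, and $(t_S,\kappa_S)=(t_i,t_i^{\beta_i-2})$ if $S$ lies in the component of $\hat S_i$.

The unknown is $u=((\zeta_S)_S,f)$, with $\zeta_S=(e_S,a_S)$ and norm
$$\|u\|_{\mathcal X}=\sum_S\kappa_S^{-1}|\zeta_S|+\|f\|_{2,w_{\mathbf t}}.$$
Set $v=\sum_St_S^2a_Sv_S$. The deformed immersion $\iota_u$ is $\Phi_{\mathbf t}(dv+df)$, followed on each $S$ by $\psi_{e_S}$. If $S\subset\hat L$, then $\psi_{e_S}$ is conjugated by the placement map $z\mapsto p_i+t_iz$.

When there are no residual ends, simply $u=f$ and $\iota_u=\Phi_{\mathbf t}(df)$.

### 2.5 Results

**Theorem A.** *Put*
$$E=\max_i t_i^{\tau(2-\beta_i)}\delta_i,\qquad\kappa=\max_it_i^{\beta_i-2}.$$
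*If $t$ and $\kappa E$ are sufficiently small, there is $u$, with $f$ smooth, such that $\iota_u$ is an SL conifold and*
$$|\zeta_S|\le C\kappa_SE,\qquad|\nabla^kf|\le C_kE\,w_{\mathbf t}\,\rho_{\mathbf t}^{-k}\quad(k\ge0).\tag{4}$$
*Its AC ends have the same cones and centres as those of $\iota_{\mathbf t}$. Its singular cones are rigid motions of the residual ones.*

Pacini measures the solution by
$$\|u\|_{\mathrm P}=\sum_S\kappa_S^{-1}|e_S|+\|dv\|_{W^p_{2,\boldsymbol\beta_{\mathbf t}-1}}+\|f\|_{W^p_{3,\boldsymbol\beta_{\mathbf t}}},$$
where
$$\|f\|^p_{W^p_{3,\boldsymbol\beta_{\mathbf t}}}=\sum_{j=0}^3\int_{L_{\mathbf t}}\big|w_{\mathbf t}^{-1}\rho_{\mathbf t}^j\nabla^jf\big|^p\rho_{\mathbf t}^{-m}\,d\mathrm{vol}.$$
The norm of $dv$ is the same expression for $v$ with $j=0$ omitted. (His $w_{\mathbf t}$ is the reciprocal of ours.)

**Corollary B (Pacini's theorems).** *Let $1\le p<\infty$. Suppose that $\tau>(2-\lambda_i)/(\mu_i-\lambda_i)$ for all $i$, and that*
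$$\alpha_0:=\max_i(2-\beta_i)<\alpha<\alpha_1:=\min_i\{(1-\tau)(2-\lambda_i)+\tau(2-\beta_i)\}.$$
*Fix $\gamma\in(1,\alpha_1/\alpha_0)$. For all sufficiently small $\mathbf t$ with $\min t_i\ge t^\gamma$, the conclusion of Theorem A holds with $\|u\|_{\mathrm P}<t^\alpha$.*

The hypotheses on the weights, $\tau$ and $\alpha$ follow from assumptions A1–A4 of [P2]. For small $t$, the region $\min t_i\ge t^\gamma$ contains each of Pacini's sectors $\max t_i/\min t_i<M$. The bound (4) gives his conclusion $f\in C^\infty_{\boldsymbol\beta_{\mathbf t}}$. So Corollary B contains Theorems 6.3 and 6.10 of [P2].

## 3. The barrier

In this section only, the exponents on the residual ends are also taken in $(2-m,0)$. Stability plays no role here.

**Lemma 1.** *For small $t$ there is a smooth function $b_{\mathbf t}$ on $L_{\mathbf t}$ with*
$$w_{\mathbf t}\le b_{\mathbf t}\le Cw_{\mathbf t},\qquad-\Delta b_{\mathbf t}\ge c\,\rho_{\mathbf t}^{-2}w_{\mathbf t}.$$

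*Proof.* On $L$, put $s=1+|\iota|^2$ and $U=s^{1-m/2}$. Minimality gives $\Delta s=2m$, and $|\nabla s|^2\le4(s-1)$. Therefore
$$-\Delta U=m(m-2)\,s^{-1-m/2}\big(s-\tfrac14|\nabla s|^2\big)>0 .$$
Far along an end with exponent $\beta$,
$$\Delta w=\big(\beta(\beta+m-2)+o(1)\big)r^{\beta-2},\qquad\text{and}\quad \beta(\beta+m-2)<0.\tag{5}$$
So $-\Delta w\ge c\rho^{-2}w$ outside a compact set. For a large constant $K$, the function
$$b=w+KU$$
then satisfies $-\Delta b\ge c\rho^{-2}w$ everywhere. Since $U=O(1)$ on CS ends and $U=O(r^{2-m})$ on AC ends, we have $b=r^\beta(1+o(1))$ along every end. In particular $w\le b\le Cw$. Construct $\hat b$ on $\hat L$ in the same way.

Let $b_{\mathbf t}$ equal $b$ on the $L$ side, $t_i^{\beta_i}\hat b$ on the $\hat L$ side, and
$$\chi_i\,b(\sigma,r)+(1-\chi_i)\,t_i^{\beta_i}\hat b(\sigma,r/t_i)$$
on neck $i$. The first assertion is immediate. Off the annuli $T_i$, the second follows by scaling.

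On $T_i$ we have $r\to0$ and $r/t_i\to\infty$ as $t\to0$. So both functions being interpolated are $r^{\beta_i}(1+o(1))$, and hence so is $b_{\mathbf t}$. By (2), the computation (5) applies to $b_{\mathbf t}$ on $T_i$. ∎

**Proposition 2.** *For small $t$ there is a linear map $\phi\mapsto h$ with $\Delta h=\phi$ and $\|h\|_{2,w_{\mathbf t}}\le C\|\phi\|_{\mathcal Y}$.*

*Proof.* Since $b_{\mathbf t}$ is strictly superharmonic, $L_{\mathbf t}$ has no closed component. Exhaust it by smooth compact domains $D_n$, and solve $\Delta h_n=\phi$ on $D_n$ with zero boundary values. By Lemma 1 and the maximum principle,
$$|h_n|\le C\|\phi\|_{\mathcal Y}\,b_{\mathbf t}.$$
If $\phi$ has one sign, the sequence $h_n$ is monotone. Splitting $\phi$ into positive and negative parts shows that $h_n$ always converges, to a limit $h$ that is linear in $\phi$. By (3) the convergence is locally $C^2$ and $h$ satisfies the stated bound. ∎

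If there are no residual ends, this is all the linear theory we need, and Section 4 can be skipped.

## 4. The residual singular points

Return to the weights of §2.2. Fix an unscaled residual end $S$ with cone $\mathcal C$, rate $2+\nu$ and exponent $\beta$. We use two facts.

**(a)** *Each $k_\zeta$ is harmonic near the singular point.* This follows from (1), because $G$ preserves the angle.

**(b)** *If $r^d\varphi(\sigma)$ is harmonic on $\mathcal C$ and $0\le d\le2$, then $k_\zeta=r^d\varphi+O(r^{d+\nu})$ on $S$ for some $\zeta$.*

To prove (b), use stability to write $r^d\varphi=H|_{\mathcal C}$, with $H\in\mathfrak H$ homogeneous of degree $d$. By transversality, $H=H_e+a+H'$ near $0$, where $H'$ is a quadratic form whose Hamiltonian field is tangent to $\mathcal C$. As $\mathcal C$ is Lagrangian, $H'$ is constant along its rays, and so vanishes on $\mathcal C$. Thus $H_e+a$ is, near $0$, a polynomial with no terms of degree below $d$ that restricts to $r^d\varphi$ on $\mathcal C$. Composing it with the immersion $r\sigma+O(r^{1+\nu})$ gives (b).

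Write $\|\cdot\|_{k,s}$ for the norm on $S$ with weight $r^s$.

**Lemma 3.** *There is a linear map $h\mapsto\zeta$ such that*
$$|\zeta|+\|h-k_\zeta\|_{2,\beta}\le C\big(\|h\|_{2,-1/2}+\|\Delta h\|_{0,\beta-2}\big)$$
*whenever the right side is finite.*

*Proof.* Pass from $-1/2$ to $\beta$ in finitely many steps $s<s'\le s+\nu$, avoiding the values $0,1,2$. By (a), $\|\Delta k_\zeta\|_{0,\beta-2}\le C|\zeta|$. It therefore suffices to find, at each step, $\zeta$ linear in $h$ with
$$|\zeta|+\|h-k_\zeta\|_{2,s'}\le C\big(\|h\|_{2,s}+\|\Delta h\|_{0,\beta-2}\big).$$
Normalize the bracket to be $1$, and put $D=r\partial_r$. The metric of $S$ is conical up to relative error $O(r^\nu)$, so
$$q:=r^2\Delta_{\mathcal C}h=D^2h+(m-2)Dh+\Delta_\Sigma h\quad\text{satisfies}\quad\|q\|_{0,s'}\le C.$$
Take an orthonormal basis of eigenfunctions $\varphi$ of $-\Delta_\Sigma$, and write the eigenvalues as $d(d+m-2)$ with $d\ge0$. Then $r^d\varphi$ is harmonic on $\mathcal C$, so either $d\in\{0,1,2\}$ or $d>\beta$.

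*The finitely many modes with $d\le2$.* The coefficient $y(r)=\langle h,\varphi\rangle_{L^2(\Sigma)}$ satisfies
$$|y|+|Dy|\le Cr^s,\qquad|(D+d+m-2)(D-d)y|\le Cr^{s'}.$$
Since $s+d+m-2>0$, the function $r^{d+m-2}(D-d)y$ tends to $0$ with $r$. Integrating its derivative from $0$ gives
$$|D(r^{-d}y)|\le Cr^{s'-d}.$$
Integrate again, from $r_0$ if $d>s'$ and from $0$ if $d<s'$. This gives
$$|y-c_\varphi r^d|\le Cr^{s'},\qquad |c_\varphi|\le C,$$
with $c_\varphi=0$ in the first case and $c_\varphi=\lim_{r\to0}r^{-d}y$ in the second. Note that $c_\varphi=0$ unless $d>s$.

*The other modes.* Let $h^\perp$ be the projection of $h$ onto them, and let $\Lambda>\beta(\beta+m-2)$ be their least eigenvalue. Now put $y(r)=\|h^\perp\|_{L^2(\Sigma)}$, so that $y\le Cr^s$. Where $y>0$, we have $yDy=\langle h^\perp,Dh^\perp\rangle$ and, by Cauchy–Schwarz, $yD^2y\ge\langle h^\perp,D^2h^\perp\rangle$. Hence, at such points,
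$$\mathcal Ly:=\big(D^2+(m-2)D-\Lambda\big)y\ge-Cr^{s'}.$$
The operator $\mathcal L$ multiplies both $r^{s'}$ and $r^{2-m}$ by negative constants. For a large constant $K$ and any $\varepsilon>0$, consider
$$y-Kr^{s'}-\varepsilon r^{2-m}.$$
This function is negative at $r_0$ and near $0$. Wherever it is positive, so is its image under $\mathcal L$, which rules out a positive maximum. Letting $\varepsilon\to0$ gives $y\le Kr^{s'}$.

*Conclusion.* The function $h'=h-\sum c_\varphi r^d\varphi$ has $L^2(\Sigma)$ norm at most $Cr^{s'}$, and $r^2\Delta_{\mathcal C}h'=q$. Estimate (3) on the cone gives $\|h'\|_{2,s'}\le C$; near $r_0$ this bound is already known. Finally, use (b) to replace each $r^d\varphi$ by a fixed $k_\zeta$. When $c_\varphi\ne0$ the error has order $d+\nu>s+\nu\ge s'$, as required. ∎

Define
$$Pu=\Delta\Big(f+\sum_St_S^2k_{\zeta_S}\Big).$$

**Proposition 4.** *For small $t$, the operator $P$ has a linear right inverse $R:\mathcal Y\to\mathcal X$ with $\|R\|\le C$.*

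*Proof.* Let $\underline w_{\mathbf t}$ be the weight obtained by changing every residual exponent to $-1/2$. Then $w_{\mathbf t}\le C\underline w_{\mathbf t}$, and the two are comparable off the residual ends. Given $\phi\in\mathcal Y$, Proposition 2 yields $h$ with
$$\Delta h=\phi,\qquad\|h\|_{2,\underline w_{\mathbf t}}\le C\|\phi\|_{\mathcal Y}.$$
On the unscaled end $S$, the function $t_S^{-2}h$ has Laplacian $\phi$, and
$$\|t_S^{-2}h\|_{2,-1/2}+\|\phi\|_{0,\beta-2}\le C\kappa_S\|\phi\|_{\mathcal Y}.$$
Let $\zeta_S$ be given by Lemma 3 for this function, so that $|\zeta_S|\le C\kappa_S\|\phi\|_{\mathcal Y}$. Put $f=h-\sum_St_S^2k_{\zeta_S}$. Then $Pu=\phi$.

On $S$ we have $w_{\mathbf t}=t_S^2\kappa_Sr^\beta$ in the unscaled coordinate $r$, so Lemma 3 gives the required bound on $f$ there. Off $S$, the function $k_{\zeta_S}$ is supported in the compact part of its component, where $w_{\mathbf t}\asymp t_S^2\kappa_S$. So the bounds on $h$ and $\zeta_S$ control $f$ everywhere else. ∎

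## 5. Proof of Theorem A

Let $F(u)$ be the angle of $\iota_u$. We must solve $F(u)=0$. By (2),
$$\|F(0)\|_{\mathcal Y}\le CE.\tag{6}$$
Also $\rho_{\mathbf t}^{-2}w_{\mathbf t}\le C\kappa$. Indeed, $r^{\beta-2}$ is bounded on every unpaired end, and $r\ge t_ir_1$ on neck $i$.

**The equation in a chart.** Suppose $\kappa\|u\|_{\mathcal X}$ is small. Then each $\zeta_S$ is small, and $\Phi_{\mathbf t}(dv+df)$ differs from $\iota_{\mathbf t}$ by a small multiple of $\rho_{\mathbf t}$. So $\iota_u$ is well defined.

Near the singular point of $S$, the parameter $\zeta_S$ acts by an element of $G$ and does not change the angle. On the other ends and on the necks it does not act at all. Thus $F(u)|_B$ depends on $\zeta_S$ only if $B$ meets a fixed compact subset of the component containing $S$. For such charts, $\rho_B\asymp t_S$ and $\rho_B^{-2}w_B\asymp\kappa_S$.

Let $\zeta_B$ list the parameters that affect the angle on $B$, and put $\tilde f=\rho_B^{-2}f$. Dilate by $\rho_B^{-1}$ and use the uniformity of $\Phi_{\mathbf t}$. The formula for the angle gives
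$$F(u)|_B=\Theta_B(y,Z),\qquad Z=Z(u)=(\zeta_B,\partial\tilde f,\partial^2\tilde f),$$
where the functions $\Theta_B$ are defined for $|Z|\le c$ and are bounded in every $C^k$, uniformly in $B$ and $\mathbf t$. The map $Z$ is linear in $u$, and
$$\|Z(u)\|_{C^{0,1/2}(B)}\le C\rho_B^{-2}w_B\|u\|_{\mathcal X}\le C\kappa\|u\|_{\mathcal X}.\tag{7}$$

**The contraction.** By (1), the part of $F(u)$ that is linear in $u$ equals $Pu+d\theta_{\mathbf t}(W)$, where $W$ is the tangential velocity. The last term is supported on the annuli $T_i$. In a chart there it is linear in $\partial\tilde f$ with coefficients $O(\delta_i)$, by (2). So it has norm at most $C\max\delta_i$ as an operator $\mathcal X\to\mathcal Y$.

Let $Q_B(Z)=\Theta_B(y,Z)-\Theta_B(y,0)-\partial_Z\Theta_B(y,0)Z$. Since $C^{0,1/2}(B)$ is an algebra, Taylor's formula gives, in its norm,
$$\|Q_B(Z)-Q_B(Z')\|\le C(\|Z\|+\|Z'\|)\,\|Z-Z'\|.$$
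Apply the second bound in (7) to the first factor, and the first bound to the second factor. For $N(u)=F(u)-F(0)-Pu$ we obtain
$$\|N(u)-N(u')\|_{\mathcal Y}\le C\Big(\max_i\delta_i+\kappa\|u\|_{\mathcal X}+\kappa\|u'\|_{\mathcal X}\Big)\|u-u'\|_{\mathcal X}.\tag{8}$$

Let $R$ be the right inverse from Proposition 4. (With no residual ends, $P=\Delta$ and Proposition 2 supplies $R$.) Consider
$$\phi\mapsto-F(0)-N(R\phi)$$
on the closed ball of radius $2\|F(0)\|_{\mathcal Y}$ in $\mathcal Y$. By (6) and (8), its Lipschitz constant is at most $C(\max\delta_i+\kappa E)$, which is below $1/2$ when $t$ and $\kappa E$ are small. It therefore maps the ball to itself and has a fixed point $\phi$. Then $u=R\phi$ satisfies
$$F(u)=0,\qquad\|u\|_{\mathcal X}\le CE.$$

**Higher derivatives.** The equation $\Theta_B(y,Z)=0$ is uniformly elliptic in $\tilde f$, because $Z$ is small and the principal part at $Z=0$ is that of $\rho_B^2\Delta$. Difference quotients and Schauder estimates [GT, Lemma 17.16 and its proof] show that $\tilde f$ is smooth and uniformly bounded in every $C^k$. Now write the equation as
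$$\Big(\int_0^1\partial_Z\Theta_B(y,sZ)\,ds\Big)Z=-\theta_{\mathbf t}.$$
This is a linear elliptic equation for $\tilde f$, with coefficients bounded in every $C^k$. The terms involving $\theta_{\mathbf t}$ and $\zeta_B$ have $C^k$ norm at most $C_kE\rho_B^{-2}w_B$, and $|\tilde f|\le CE\rho_B^{-2}w_B$. The linear Schauder estimates give (4).

**The ends.** Consider an unpaired end with exponent $\beta$, for fixed $\mathbf t$. By (4), $\Phi_{\mathbf t}(dv+df)-\iota_{\mathbf t}=O(r^{\beta-1})$ there. An AC end of rate $\lambda$ therefore keeps its cone and centre, and has rate $\max(\lambda,\beta)<2$. A residual end of rate $\mu$ has its cone and centre moved by the rescaled motion $e_S$, and has rate $\min(\mu,\beta)>2$. So $\iota_u$ is an SL conifold. ∎

## 6. Proof of Corollary B

The condition on $\tau$ says that $\tau(\mu_i-2)>(1-\tau)(2-\lambda_i)$. Hence $E\le2t^{\alpha_1}$. Also $\kappa\le t^{-\gamma\alpha_0}$, so $\kappa E\to0$ as $t\to0$.

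The conditions on the exponents in §2.2 are open. Decrease the exponents slightly on the unpaired AC ends, and increase them slightly on the residual ends. This gives a weight $w'_{\mathbf t}\le Cw_{\mathbf t}$ with the same $E$, $\kappa$ and $\kappa_S$. Apply Theorem A with this weight. We have
$$\int_{L_{\mathbf t}}(w'_{\mathbf t}/w_{\mathbf t})^p\rho_{\mathbf t}^{-m}\,d\mathrm{vol}\le C|\log t|,$$
because neck $i$ contributes at most $C|\log t_i|$, and the rest of the integral is finite and independent of $\mathbf t$.

So (4) bounds the norm of $f$ by $CE|\log t|^{1/p}$. The other terms of $\|u\|_{\mathrm P}$ are at most $C\sum_S\kappa_S^{-1}|\zeta_S|\le CE$, by scaling. For small $t$,
$$\|u\|_{\mathrm P}\le Ct^{\alpha_1}|\log t|^{1/p}<t^\alpha .\qquad∎$$

## Appendix. An explicit Lagrangian neighbourhood

This is Weinstein's construction [W] for the foliation by affine normal spaces, written as a formula.

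Let $\iota:N\to\mathbb C^m$ be a Lagrangian immersion with second fundamental form $\mathrm{II}$. Regard $\xi\in T_xN$ as a vector in $\mathbb C^m$, and define
$$\Psi(x,\xi)=\iota(x)+J\xi,\qquad \Gamma(x,\xi)=\langle\xi,\cdot\rangle-\tfrac12\langle J\xi,\mathrm{II}(\xi,\cdot)\rangle\in T_x^*N .$$
Expanding $\Psi^*\omega$ and using $\iota^*\omega=0$ gives
$$\Psi^*\omega=-d\big(\langle\xi,d\iota\rangle-\tfrac12\langle J\xi,d\xi\rangle\big).$$
Since $J\xi$ is normal, the one-form in brackets is $\Gamma^*(\sum\eta_j\,dy_j)$. Hence $\Phi=\Psi\circ\Gamma^{-1}$ is a Lagrangian neighbourhood.

On each fibre, $\Gamma$ is the metric isomorphism plus a quadratic term, so it is invertible where $|\xi|\,|\mathrm{II}|$ is small. The formula commutes with translations and dilations. It is therefore equivariant on a cone. On $L_{\mathbf t}$ it is uniform, because the rescaled immersions of §2.3 are uniformly nondegenerate and bounded in every $C^k$.

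## References

[AP] C. Arezzo, F. Pacard, *Complete, embedded, minimal n-dimensional submanifolds in $\mathbb C^n$*, Comm. Pure Appl. Math. 56 (2003).

[B] A. Butscher, *Regularizing a singular special Lagrangian variety*, Comm. Anal. Geom. 12 (2004).

[CHS] L. Caffarelli, R. Hardt, L. Simon, *Minimal surfaces with isolated singularities*, Manuscripta Math. 48 (1984).

[DG] B. Dimler, F. Gaia, *Special Lagrangians with multiple isolated singularities*, arXiv:2607.26302.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HL] R. Harvey, H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982).

[I] Y. Imagi, *Remarks on the gluing theorems for compact special Lagrangian submanifolds with isolated conical singularities*, arXiv:2503.08150.

[J1], [J2], [J3] D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities*, I, II, III, Ann. Global Anal. Geom. 25–26 (2004).

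[L] Y.-I. Lee, *Embedded special Lagrangian submanifolds in Calabi–Yau manifolds*, Comm. Anal. Geom. 11 (2003).

[M] L. Mazzieri, *Generalized connected sum construction for nonzero constant scalar curvature metrics*, Comm. Partial Differential Equations 33 (2008).

[MP] S. Markvorsen, V. Palmer, *Transience and capacity of minimal submanifolds*, Geom. Funct. Anal. 13 (2003).

[P1] T. Pacini, *Desingularizing isolated conical singularities: uniform estimates via weighted Sobolev spaces*, arXiv:1005.3511.

[P2] T. Pacini, *Special Lagrangian conifolds, II: Gluing constructions in $\mathbb C^m$*, Proc. London Math. Soc. 107 (2013); arXiv:1109.3339.

[W] A. Weinstein, *Symplectic manifolds and their Lagrangian submanifolds*, Adv. Math. 6 (1971).
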